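\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}

\title[A short proof for graphs with multiple pins]{A short proof of the Falconer-type theorem for finite graphs with multiple pins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borges, Foster, Ou, Palsson and Romero Acosta proved that a compact set in $\R^d$ of Hausdorff dimension greater than $\frac{d+k}{2}$ realizes a positive measure set of edge-length vectors for every $k$-admissible pinned graph. We give a short proof of this theorem, including the estimate for pinned $k$-stars that they quote from earlier work. The only tools are Frostman's lemma and the theorems of Plancherel and Fubini. Stars are handled by fixing a frequency and averaging over a single pin, and they are assembled into graphs by taking sections of a null set. We also deduce the sharper thresholds for $k=1$ from the known pinned distance theorems, and we recover the structural theorem for general edge functions.
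\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Falconer85} conjectured that the distances determined by a compact set $E\subset\R^d$, $d\geq2$, have positive Lebesgue measure as soon as $\dim(E)>\frac d2$. Here $\dim$ denotes Hausdorff dimension. A proof has recently been announced in \cite{OpenAI26}, which we do not use. In the pinned form of the problem one looks for a point $x\in E$ such that
\[
\Delta_x(E)=\{|x-y| : y\in E\}
\]
has positive measure. Such a point exists if $d=2$ and $\dim(E)>\frac54$ \cite{GIOW20}, or if $d\geq3$ and $\dim(E)>\frac d2+\frac14-\frac1{8d+4}$ \cite{DORZ23}.

One can also record several distances at once, one for each edge of a graph. Pinned trees were treated by Ou and Taylor \cite{OT22}, and pinned simplices by Erdo\u{g}an, Hart and Iosevich \cite{EHI13} and by Iosevich, Pham, Pham and Shen \cite{IPPS22}. Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPRA} then found a threshold for every finite graph. Without pins, their result reads as follows.

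\begin{thm}[\cite{BFOPRA}]\label{thm:nopins}
Let $G=(\mathcal V,\mathcal E)$ be a finite graph with $\mathcal E\neq\emptyset$ in which every nonempty induced subgraph has a vertex of degree at most $k$. If $d>k$ and $E\subset\R^d$ is compact with $\dim(E)>\frac{d+k}2$, then the edge-length vectors of copies of $G$ in $E$ form a set of positive $|\mathcal E|$-dimensional Lebesgue measure.
\end{thm}

Their main theorem, Theorem \ref{thm:A} below, allows any set of pairwise non-adjacent vertices to be pinned. The purpose of this paper is to give a simpler proof of it.

The existing proof has two parts. The first is an $L^2$ estimate for the pinned $k$-star $y\mapsto(|x_1-y|,\dots,|x_k-y|)$, quoted from \cite{IPPS22}. There the pins and the center are lifted to a paraboloid in $\R^{d+1}$ by two different maps, and the star measure is compared with a measure on dot products. The latter is controlled by the multiparameter projection argument of \cite{EHI13}, which measures how often a linear combination of the $k$ pins falls near a given frequency. The second part, carried out in \cite{BFOPRA}, constructs nested families of full-measure sets by induction, each depending on all earlier vertices. It then bounds the measure of the configuration set from below by an iterated integral over star distance sets. Borges, Ou and Pasquariello \cite{BOP26} have since lowered the threshold to $\frac{d^2+dk+k}{2d+1}$, using weighted extension estimates for the paraboloid in the first part and keeping the second. We do not recover their improvement.

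We replace both parts. For stars, we square the distances and fix the frequency $\xi\in\R^k$. We then average only over the pin $x_i$ for which $|\xi_i|$ is largest. The other pins and the quadratic term $|y|^2$ combine into a function of $y$ of modulus one, and what remains is an ordinary Fourier transform in $\R^d$, estimated in a few lines. There is no lifting, no geometry of $k$-tuples, and no separation of supports. For graphs, we prove that the natural measure on edge-length vectors is absolutely continuous. This property survives the addition of a vertex because almost every section of a null set is null. No good sets have to be built, and no point realizing a given star has to be selected.

Several ingredients have precedents. Lemma \ref{lem:fourier} is a standard type of inequality. It is a form of the double large sieve \cite{BI86} and of the elementary bound in the fractal uncertainty principle \cite{Dyatlov19}, and the convolution step in its proof is also used in \cite{EHI13,IPPS22}. Over finite fields, stars are treated one pin at a time in \cite{CEHIK12}. Building a graph out of stars along a vertex ordering is the idea of \cite{BFOPRA}, which extends \cite{OT22,IPPS22}. An induction that propagates absolute continuity appears, for simplices, in work of Pham, Shen and Xue \cite[Section 10.2]{PSX26}. Our argument for $k=1$ is a version of that of Ou and Taylor. The contribution here is the direct reduction of the star estimate to Lemma \ref{lem:fourier}, and the short complete proof that results.

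Section \ref{sec:setup} contains the definitions and statements, and Section \ref{sec:stars} the star estimate. Section \ref{sec:forests} treats the sharper thresholds for $k=1$ and is the only place where results on distance sets are quoted. Section \ref{sec:proofs} proves the structural theorems. The threshold $\frac{d+k}{2}$ needs only Sections \ref{sec:stars} and \ref{sec:proofs}.

\section{Setup and main results}\label{sec:setup}

Let $G=(\mathcal V,\mathcal E)$ be a simple graph with $n$ vertices and at least one edge. Let $\mathcal P\subset\mathcal V$ be a set of $m\geq0$ pairwise non-adjacent vertices, called pins. A \emph{construction order} is an enumeration $v_1,\dots,v_n$ of $\mathcal V$ that begins with the pins. For $r>m$ put
\[
\eta_r=\{i<r : v_iv_r\in\mathcal E\},\qquad \epsilon_r=|\eta_r|.
\]

\begin{defn}[\cite{BFOPRA}]
The pinned graph $(G,\mathcal P)$ is \emph{$k$-admissible} if it has a construction order with $\epsilon_r\leq k$ for all $r>m$.
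\end{defn}

Fix a construction order. Attach to each edge $v_iv_r$, $i<r$, a Borel function $\Phi_{ir}:\R^d\times\R^d\to\R$. Except in Theorem \ref{thm:B} and Remark \ref{rem:dot}, this function is $\Phi_{ir}(a,b)=|a-b|$. Define
\[
S_r(x_1,\dots,x_r)=\big(\Phi_{ir}(x_i,x_r)\big)_{i\in\eta_r}\in\R^{\epsilon_r},
\qquad
F_r=(S_{m+1},\dots,S_r)\in\R^{e_r},
\]
where $e_r=\epsilon_{m+1}+\dots+\epsilon_r$. Thus $S_r$ is the star that joins $v_r$ to the earlier vertices, and $F_r=(F_{r-1},S_r)$ lists the edges among $v_1,\dots,v_r$. Since no edge joins two pins, $e_m=0$ and $e_n=|\mathcal E|$. For $x=(x_1,\dots,x_m)\in E^m$, the pinned configuration set is
\[
\Delta^G_x(E)=\{F_n(x_1,\dots,x_n) : x_{m+1},\dots,x_n\in E,\ \text{and } x_1,\dots,x_n \text{ are distinct}\}.
\]
For compact $E$ this set is $\sigma$-compact, hence measurable.

We write $\Leb^j$ for Lebesgue measure on $\R^j$, $T_*\mu$ for the pushforward of $\mu$ under $T$, and $\ll$ for absolute continuity. An empty product of measures, $\Leb^0$ included, is the unit mass on a point. An \emph{$s$-Frostman measure} on $E$ is a Borel probability measure $\mu$ supported in $E$ with $\mu(B(x,\rho))\leq C\rho^s$ for all closed balls. By Frostman's lemma \cite[Theorem 2.7]{Mattila15}, a compact set $E$ carries one for every $0<s<\dim(E)$. Such a measure has no atoms, and every set of positive $\mu$ measure has dimension at least $s$.

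\begin{atheorem}[Euclidean distances]\label{thm:A}
Let $(G,\mathcal P)$ be $k$-admissible, let $d>k\geq1$, and let $\mu$ be an $s$-Frostman measure on a compact set $E\subset\R^d$. Suppose that either
\begin{enumerate}
\item[(i)] $s>\frac{d+k}2$, or
\item[(ii)] $k=1$ and $s>\alpha_d$, where $\alpha_2=\frac54$ and $\alpha_d=\frac d2+\frac14-\frac1{8d+4}$ for $d\geq3$.
\end{enumerate}
Then for $\mu^m$-almost every $x\in E^m$ the points $x_1,\dots,x_m$ are distinct and
\[
\Leb^{|\mathcal E|}\big(\Delta^G_x(E)\big)>0.
\]
In particular, such pins exist whenever $\dim(E)$ exceeds the threshold in \textup{(i)} or \textup{(ii)}.
\end{atheorem}

This contains \cite[Theorem A]{BFOPRA}, where the pins are drawn from separated subsets $E_1,\dots,E_m$ of $E$ of positive measure. Indeed, the conclusion holds almost everywhere on any such product $E_1\times\dots\times E_m$, and one can obtain the $E_i$ by intersecting $E$ with small balls about distinct points of the support of $\mu$. Theorem \ref{thm:nopins} is the case $m=0$: delete vertices of degree at most $k$ one after another, and reverse the order of deletion. Any pinned cycle is $2$-admissible, so cycles have the threshold $\frac{d+2}2$ for $d\geq3$.

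The passage from stars to graphs works for arbitrary measures and edge functions.

\begin{atheorem}[General edge functions]\label{thm:B}
Let $\mu_1,\dots,\mu_n$ be Borel probability measures on $\R^d$. Suppose that for every $r>m$,
\[
S_r(x_1,\dots,x_{r-1},\cdot)_*\mu_r\ll\Leb^{\epsilon_r}
\quad\text{for $\mu_1\times\dots\times\mu_{r-1}$-almost every }(x_1,\dots,x_{r-1}).
\]
Then
\[
F_n(x,\cdot)_*(\mu_{m+1}\times\dots\times\mu_n)\ll\Leb^{|\mathcal E|}
\quad\text{for $\mu_1\times\dots\times\mu_m$-almost every }x.
\]
\end{atheorem}

The hypothesis involves only the variables $x_i$ with $i\in\eta_r$, and it is automatic when $\epsilon_r=0$. To recover \cite[Theorem B]{BFOPRA}, let the $\mu_i$ be the normalized restrictions of a Frostman measure to $n$ separated compact subsets of $E$ of positive measure. The assumption made there is that the star measures have $L^p$ densities, which implies ours. The conclusion follows because a set carrying an absolutely continuous probability measure has positive Lebesgue measure.

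\section{The building block: pinned stars}\label{sec:stars}

In this section $\mu$ is an $s$-Frostman measure on the unit ball of $\R^d$, and $\widehat\nu(\omega)=\int e^{-2\pi i\,\omega\cdot y}\,d\nu(y)$. Implicit constants depend only on $d$, $k$, $s$ and the Frostman constant of $\mu$.

\begin{lem}\label{lem:fourier}
For every Borel function $f$ with $|f|\leq1$ and every $\lambda\in\R$,
\[
\int|\widehat{f\mu}(\lambda x)|^2\,d\mu(x)\lesssim(1+|\lambda|)^{d-2s}.
\]
\end{lem}

\begin{proof}
The left side is at most $1$, so we may assume $R:=|\lambda|\geq1$. Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $B(0,2)$ and with $\widehat\psi$ supported in $B(0,1)$. (A large multiple of $|\widehat b|^2$ will do, where $b\geq0$ is a smooth bump supported in $B(0,\frac1{100})$.) On the unit ball write $f=\psi g$, so that $|g|\leq1$. Then $\widehat{f\mu}=\widehat\psi*\widehat{g\mu}$, and the Cauchy--Schwarz inequality gives
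\[
|\widehat{f\mu}(\lambda x)|^2\lesssim\int_{|\omega-\lambda x|\leq1}|\widehat{g\mu}(\omega)|^2\,d\omega.
\]
For fixed $\omega$, the set $\{x:|\omega-\lambda x|\leq1\}$ is a ball of radius $1/R$, and it misses the unit ball if $|\omega|>2R$. Its $\mu$ measure is therefore $\lesssim R^{-s}\psi(\omega/R)$. Integrating in $x$ and expanding the square, we get
\begin{align*}
\int|\widehat{f\mu}(\lambda x)|^2\,d\mu(x)
&\lesssim R^{-s}\int|\widehat{g\mu}(\omega)|^2\,\psi(\omega/R)\,d\omega\\
&=R^{d-s}\iint\widehat\psi\big(R(y-z)\big)\,g(y)\overline{g(z)}\,d\mu(y)\,d\mu(z)\\
&\lesssim R^{d-s}\int\mu\big(B(z,1/R)\big)\,d\mu(z)\lesssim R^{d-2s}.\qedhere
\end{align*}
\end{proof}

The lemma is uniform in $f$, which is what lets us ignore all pins but one.

\begin{prop}\label{prop:stars}
Let $k\geq1$ and $s>\frac{d+k}2$. For $\mu^k$-almost every $x=(x_1,\dots,x_k)$, the pushforward of $\mu$ under $y\mapsto(|x_1-y|,\dots,|x_k-y|)$ is absolutely continuous with respect to $\Leb^k$.
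\end{prop}

\begin{proof}
Squaring each coordinate maps null sets to null sets. So it suffices to treat the pushforward $\nu_x$ of $\mu$ under $y\mapsto(|x_1-y|^2,\dots,|x_k-y|^2)$.

Fix $\xi\in\R^k$, choose $j$ with $|\xi_j|$ maximal, and fix the pins other than $x_j$. Then
\[
\sum_{l=1}^k\xi_l|x_l-y|^2=\xi_j|x_j|^2-2\xi_j\,x_j\cdot y+h(y),
\qquad h(y)=\xi_j|y|^2+\sum_{l\neq j}\xi_l|x_l-y|^2.
\]
Hence $|\widehat{\nu_x}(\xi)|=|\widehat{f\mu}(-2\xi_jx_j)|$, where $f=e^{-2\pi ih}$ has modulus one and does not depend on $x_j$. Apply Lemma \ref{lem:fourier} in the variable $x_j$, and then integrate over the other pins. Since $|\xi_j|\geq|\xi|/\sqrt k$, this gives
\[
\int|\widehat{\nu_x}(\xi)|^2\,d\mu^k(x)\lesssim(1+|\xi|)^{d-2s}.
\]
The right side is integrable over $\R^k$ because $2s-d>k$. Thus $\widehat{\nu_x}\in L^2(\R^k)$ for $\mu^k$-almost every $x$, and for these $x$ the measure $\nu_x$ has an $L^2$ density by Plancherel's theorem.
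\end{proof}

\begin{rem}\label{rem:dot}
The argument for $\nu_x$ uses only that $|x-y|^2$ has the form $c\,x\cdot y+a(x)+b(y)$ with $c\neq0$. It therefore applies to dot products as well (compare \cite{EHI13}), and Theorem \ref{thm:B} then gives the threshold $\frac{d+k}2$ for dot products along any $k$-admissible pinned graph.
\end{rem}

\section{Special case: $1$-admissible graphs}\label{sec:forests}

For a single edge with one pin, case (ii) of Theorem \ref{thm:A} amounts to the following known result, which we quote.

\begin{thm}[{\cite[Theorem 1.2]{GIOW20}} for $d=2$, \cite{DORZ23} for $d\geq3$]\label{thm:pinned}
Every compact set $K\subset\R^d$ with $\dim(K)>\alpha_d$ contains a point $z$ with $\Leb^1(\Delta_z(K))>0$.
\end{thm}

We use nothing else about $\alpha_d$, so any smaller pinned threshold can be substituted for it.

\begin{proof}[Proof of Theorem \ref{thm:A} in case \textup{(ii)}]
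We claim that every $\sigma$-compact set $A$ with $\mu(A)=1$ contains a $\sigma$-compact set $A'$ with $\mu(A')=1$ such that
\begin{equation}\label{eq:good}
\Leb^1(\Delta_z(A))>0\quad\text{for all }z\in A'.
\end{equation}
The set $\{(z,|z-y|):z,y\in A\}$ is $\sigma$-compact, so $Z=\{z\in A:\Leb^1(\Delta_z(A))=0\}$ is Borel. If $\mu(Z)>0$, then $Z$ contains a compact set $K$ with $\mu(K)>0$, whence $\dim(K)\geq s>\alpha_d$. But $\Delta_z(K)\subset\Delta_z(A)$ is null for every $z\in K$, contradicting Theorem \ref{thm:pinned}. So $\mu(Z)=0$, and inner regularity gives the required $A'\subset A\setminus Z$.

Fix a construction order with all $\epsilon_r\leq1$. Put $A_n=E$ and $A_{r-1}=(A_r)'$ for $r=n,\dots,m+1$, so that $A_m\subset\dots\subset A_n$. Almost every $x\in E^m$ consists of distinct points of $A_m$. Fix such an $x$, and consider the $\sigma$-compact sets
\[
D_r=\{F_r(x_1,\dots,x_r) : x_i\in A_i\text{ for }m<i\leq r,\ \text{and } x_1,\dots,x_r\text{ are distinct}\}.
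\]
We show by induction that $\Leb^{e_r}(D_r)>0$, starting from $D_m=\R^0$. If $\eta_r=\emptyset$, then $D_r=D_{r-1}$ because $A_r$ is infinite. If $\eta_r=\{i\}$, take any $t=F_{r-1}(x_1,\dots,x_{r-1})\in D_{r-1}$. The section of $D_r$ over $t$ contains all but finitely many points of $\Delta_{x_i}(A_r)$. It has positive measure by \eqref{eq:good}, since $x_i\in A_{r-1}=(A_r)'$. Fubini's theorem completes the induction, and $D_n\subset\Delta^G_x(E)$.
\end{proof}

\section{Proof of the structural Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\sigma_r=\mu_{m+1}\times\dots\times\mu_r$. By the hypothesis and Fubini's theorem, almost every $x=(x_1,\dots,x_m)$ has the property that, for all $r>m$,
\begin{equation}\label{eq:star}
S_r(x,y,\cdot)_*\mu_r\ll\Leb^{\epsilon_r}\quad\text{for $\sigma_{r-1}$-almost every }y.
\end{equation}
Fix such an $x$. We prove by induction on $r$ that $F_r(x,\cdot)_*\sigma_r\ll\Leb^{e_r}$. The case $r=m$ is trivial.

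Let $N\subset\R^{e_{r-1}}\times\R^{\epsilon_r}$ be a Borel null set. Its section $N_t\subset\R^{\epsilon_r}$ is null for Lebesgue almost every $t\in\R^{e_{r-1}}$. By the induction hypothesis, $N_{F_{r-1}(x,y)}$ is therefore null for $\sigma_{r-1}$-almost every $y$. Together with \eqref{eq:star}, this gives
\[
\sigma_r\{F_r(x,\cdot)\in N\}=\int\mu_r\big\{z : S_r(x,y,z)\in N_{F_{r-1}(x,y)}\big\}\,d\sigma_{r-1}(y)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} in case \textup{(i)}]
After a dilation, $E$ lies in the unit ball. Fix a construction order with all $\epsilon_r\leq k$. Then $s>\frac{d+\epsilon_r}2$ for every $r>m$, so Proposition \ref{prop:stars} verifies the hypothesis of Theorem \ref{thm:B} with $\mu_1=\dots=\mu_n=\mu$. Hence, for $\mu^m$-almost every $x$, the probability measure $F_n(x,\cdot)_*\mu^{n-m}$ is absolutely continuous. Since $\mu$ has no atoms, for almost every $x$ the pins are distinct and this measure gives mass one to $\Delta^G_x(E)$. Therefore $\Leb^{|\mathcal E|}(\Delta^G_x(E))>0$.
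\end{proof}

\end{document}
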